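# Random planar maps with high degrees are transient in the dilute phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budd and Curien asked whether simple random walk on the dual of an infinite Boltzmann planar map with large faces is transient in the dilute phase $a\in(2,5/2)$. We prove that it is, for every weight sequence in their class. The proof replaces each vertex by an independent decorated Galton–Watson tree, chosen so that the original map is hard to locate inside the decorated one.

## 1. Introduction

Give a finite bipartite planar map the weight $\prod_g q_{|g|}$, where $|g|$ is half the degree of the face $g$. As in [BC], assume that $(q_j)$ is admissible and critical, and that

$$q_j\sim c\,\kappa^{j-1}j^{-a},\qquad a\in(3/2,5/2). \tag{1}$$

Large maps with these weights converge locally to an infinite one-ended map $M$ [BS, S]. Its dual $M^\dagger$ has heavy-tailed vertex degrees.

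**Previous results.** Local limits of uniformly rooted finite planar graphs are recurrent if the root degree has an exponential tail [GN]. This applies to $M$ [BS], but not to $M^\dagger$.

Budd and Curien [BC] proved that $M^\dagger$ is transient for $a<2$, by showing that its first-passage distance to infinity is finite. That distance is infinite for $a>2$, and they left open whether $M^\dagger$ is transient or recurrent for $a\in(2,5/2)$. Later work bounds the displacement of random walks on these maps [CM] and describes first-passage geodesics [K]. To my knowledge, the question remained open for every $a\in(2,5/2)$.

Let $d$ be the first-passage metric on $M^\dagger$ with independent $\mathrm{Exp}(1)$ edge lengths, and let $o$ be the root face. The lengths are auxiliary: resistances and random walks always use unit conductances.

**Theorem.** *Assume (1) with $a\in(2,5/2)$. Then $M^\dagger$ is almost surely transient. More precisely, fix $b>0$. Almost surely, for all large $n$, there are faces $g$ with*
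$$d(o,g)\le 2^n,\qquad |g|\ge(2^n/n^2)^{1/(a-2)},$$
*and each of them has effective resistance at most $n^{-b}$ to infinity in $M^\dagger$.*

The case $a=2$, asked separately in [BCM], is not covered.

**Method.** We start from the operation studied by Archer [A] on heavy-tailed trees: replace each vertex by an independent random graph whose boundary size is the degree of that vertex. We apply it recursively to $M^\dagger$, inserting first-passage balls of Boltzmann maps. This gives a larger planar map $\widehat M\supset M$.

An inserted ball can be thickened without changing $\widehat M$, and usually at bounded cost in probability. Hence many different maps $M$ are compatible with the same $\widehat M$. We construct weights that depend only on $\widehat M$ and give length at least one to macroscopic cycles of $M$. We then show that very little of their energy lies on $M$.

Counting local modifications is familiar from percolation [AG], and the weights come from discrete extremal length [D]. No theorem of [A] is needed.

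## 2. Preliminaries

Put
$$\beta=a-1,\qquad \gamma=a-2\in(0,\tfrac12),\qquad \alpha=a-\tfrac12=\gamma+\tfrac32,\qquad \delta=\tfrac18 .$$

Faces of $M$ are identified with vertices of $M^\dagger$. A *vertex* or a *cycle* is a vertex or simple cycle of the primal map, unless stated otherwise.

Embed the maps properly in the plane, and view dual edges as segments with their random lengths. Let $B(g,t)$ be the closed ball in this metric graph. Its *hull* $\bar B(g,t)$ is obtained by adding the bounded components of its complement in the plane. The diameter of a hull is the $d$-diameter of its intersection with $M^\dagger$.

We use the following **parity fact**. If the faces are two-coloured with finitely many bichromatic edges, then any two faces of different colours are separated by a cycle of bichromatic edges. Indeed, these edges form an edge-disjoint union of cycles, and a dual path between the two faces crosses this union an odd number of times.

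### Published inputs

Let $W^{(\ell)}$ be the partition function of maps of perimeter $2\ell$, and let $h(p)=2p\,4^{-p}\binom{2p}{p}$. The function $h$ increases, $h(p)/p$ decreases, and $\sqrt p\le h(p)\le2\sqrt p$.

**(I1)** [B, BC] The formulas $\nu(j)=q_{j+1}\kappa^{-j}$ and $\nu(-j-1)=2W^{(j)}\kappa^{j+1}$, for $j\ge0$, define a probability law with $\nu(\pm j)\sim c_\pm j^{-a}$ and $c_\pm>0$. The $\nu$-walk $S$ oscillates, so it is centred. The local limit theorem, and Kolmogorov's inequality after truncation, give
$$\sup_x\mathbb P(S_i=x)\lesssim i^{-1/\beta},\qquad \mathbb P\big(\max_{l\le i}|S_l|\ge x\big)\lesssim ix^{-\beta}. \tag{2}$$

**(I2)** [B, BC, C] Let $\mathbb P_p$ be the law of the infinite map with $|o|=p$, with exponential lengths. It is invariant under rotating the root edge around $o$. Let $2P_t$ be the number of dual edge-ends leaving $\bar B(o,t)$. Then $P$ is a Markov chain on $\{1,2,\dots\}$ with rates
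$$p\to p':\qquad 2p\,\nu(p'-p)\,h(p')/h(p).$$
The total rate, including jumps with $p'=p$, is $2p$.

A jump to $p+j-1\ge p$ *discovers* a face of half-degree $j$. A jump to $p-\ell-1<p$ closes a *bubble*, filled by an independent Boltzmann map of perimeter $2\ell$. Given the hull at time $t$, contracting it to one dual vertex gives a map with law $\mathbb P_{P_t}$, including the residual edge lengths.

**(I3)** [CF] The partition function with two rooted boundaries of lengths $2\ell$ and $2j$ is $h(\ell)h(j)\kappa^{-\ell-j}/(4(\ell+j))$. Multiplying by $q_j/(2jW^{(\ell)})$, the expected number of inner faces of half-degree $j$ in a Boltzmann map of perimeter $2\ell$ is
$$\lesssim j^{-\alpha-1}\ell^{a+1/2}/(\ell+j).$$

**(I4)** [BS, S] The degree of the root vertex of $M$ has an exponential tail.

In the usual edge-rooted map, $|o|=p$ with probability $\nu(p-1)h(p)$. We use the equivalent face-rooted law
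$$\mathbb P=\sum_p\pi(p)\mathbb P_p,\qquad \pi(p)\propto\nu(p-1)h(p)/p.$$
Here $\pi(p)\lesssim p^{-\alpha-1}$, and there is $p_*$ such that $\pi(p)\asymp p^{-\alpha-1}$ for $p\ge p_*$.

As $M$ is a limit of uniformly rooted maps, $\mathbb P$ satisfies the mass transport principle [AL]:
$$\mathbb E\sum_gF(o,g)=\mathbb E\sum_gF(g,o).$$
This remains true after independently decorating the faces. The *density* of a set $\mathcal Y$ of faces, defined without reference to the root, is $\mathbb P(o\in\mathcal Y)$.

### The perimeter chain

Write $P^*_t=\max_{u\le t}P_u$.

**Lemma 1.** *The following hold uniformly in the starting point $p$.*

(a) *$\mathbb P_p(\inf P\le x)\le2(x/p)^{1/2}$ and $\mathbb P_p(P_t^*\ge L)\lesssim(p^\gamma+t)/L^\gamma$.*

(b) *The probability of leaving $[p/2,2p]$ before time $\eta p^\gamma$ tends to $0$ with $\eta$. The same holds for the reversed chain, which jumps from $x$ to $y$ at rate $2x\nu(x-y)$.*

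(c) *The expected total time at $j$ is $\lesssim j^{\gamma-1}$. For $k\ge1$, the total time in $[1,k]$ exceeds $t$ with probability $\lesssim e^{-ct/k^\gamma}$.*

(d) *Mark the faces independently, with probabilities bounded below. The probability of discovering no marked face of half-degree at least $k$ by time $t$ is $\lesssim e^{-ct/k^\gamma}$.*

(e) *When $P=p$, faces of half-degree $j$ enter the hull by discovery and in bubbles at mean rates, respectively,*
$$\lesssim (pj(p+j))^{1/2}j^{-\alpha-1}\qquad\text{and}\qquad\lesssim p^{3/2}\min(1,p/j)\,j^{-\alpha-1}.$$
*Both bounds persist if each jump $p\to p'$ is weighted by $(p/p')^\delta$.*

*Proof.* (a) The first bound follows from the $h$-transform. For the second, let $f(p)=p/h(p)$ and let $\mathcal L$ be the generator. Since $\nu$ is centred,
$$\mathcal Lf(p)=\frac{2p}{h(p)}\,\mathbb E(p+S_1)^-\lesssim p^{1/2-\gamma}.$$
By concavity, $\mathcal L(f^{2\gamma})\lesssim1$. Apply optional stopping, using $f(p)^{2\gamma}\asymp p^\gamma$.

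(b) Let $0<\epsilon\le1/2$. By (2), the chains with rates $2x\nu(\pm(y-x))$ move by more than $\epsilon p$ before time $\eta p^\gamma$ with probability $\lesssim\eta\epsilon^{-\beta}$. On the remaining paths, the $h$-transform has density at least $1-\epsilon$.

(c) Start the jump chain at $j$ and run it for $i_0=\lceil C_0j^\beta\rceil$ steps. By (2), it visits $j$ on average $\lesssim j^{\beta-1}$ times. It ends in $[1,64j]$ with probability $\lesssim j\,i_0^{-1/\beta}$, which is at most $1/4$ for large $C_0$. From above $64j$, it returns to $j$ with probability at most $1/4$, by (a).

The expected total number of visits is therefore $\lesssim j^{\beta-1}$, and each lasts $1/(2j)$ on average. Summing, the expected time in $[1,k]$ is $\lesssim k^\gamma$ from every starting point. The Markov property gives the exponential tail.

(d) While $P>k$, such faces are discovered at rate $\gtrsim k\cdot k^{-\beta}=k^{-\gamma}$. Now use (c).

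(e) The first bound follows from (I2). By (I3), the second rate is
$$\lesssim p\,j^{-\alpha-1}\sum_{\ell<p}\frac{\ell^{1/2}}{\ell+j},$$
even with the factor $h(p')/h(p)$ omitted. For $p'<p$, that factor absorbs $(p/p')^\delta$. ∎

## 3. The decoration

Fix $A\ge5$, and let $K$ be large depending on $A$. Define
$$\omega_t=\exp\Big(-K\int_0^t(P_u^*)^{-\gamma}du\Big)\,\mathbf 1\{\text{each face discovered at a time }u\le t\text{ has half-degree}\le AP^*_{u-}\}.$$
We interpret $\omega_t$ as the conditional probability that a lifetime $\zeta$ exceeds $t$. In Lemmas 2 and 3, implicit constants may depend on $A$ but not on $K$.

**Lemma 2.** *Start from a state $(P,P^*)=(p,L)$. For $x\ge1$, the probability that $P^*$ reaches $xL$ before $\zeta$ is $\lesssim x^{-10}$. Moreover,*
$$\mathbb E\int_0^\zeta P_t^{-\delta}dt\lesssim L^\gamma p^{-\delta}/K. \tag{3}$$

*Proof.* Before $\zeta$, a jump multiplies $P^*$ by at most $A+1$. From a state $(\ell,\ell)$, the probability of exceeding $2\ell$ before $\zeta$ tends to zero as $K\to\infty$, uniformly in $\ell$. Indeed, by Lemma 1(b) the chain is unlikely to leave $[\ell/2,2\ell]$ before time $\ell^\gamma/\sqrt K$, and it is likely to be killed by then. Make this probability at most $(2A+2)^{-10}$ and iterate.

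The time spent alive with $P^*\in[\ell,2\ell)$ is dominated by an exponential variable of mean $(2\ell)^\gamma/K$. Summing over dyadic $\ell$ gives $\|\zeta\|_2\lesssim L^\gamma/K$. Lemma 1(a) gives $\|(\inf P)^{-\delta}\|_2\lesssim p^{-\delta}$. Cauchy–Schwarz proves (3). ∎

A *collar* is a hull $\bar B(o,\tau)$, viewed as a plane metric graph with $2P_\tau$ dangling ends. Its *core* is $o$, its *thickness* is $\tau$, and its other faces are its *children*. Define a measure on collars by
$$\mathcal W(\cdot)=\sum_{p\ge1}Kp^{-\alpha-1-\gamma}\int_0^\infty\mathbb E_p\big[\omega_\tau;\ \bar B(o,\tau)\in\cdot\,\big]\,d\tau,\qquad U(p)=\mathcal W(P_\tau=p).$$

To decorate a face of half-degree $p$, sample a collar from $\mathcal W(\cdot\mid P_\tau=p)$. Substitute it for the dual vertex, matching the $2p$ ends with a uniform rotation. Then decorate its children independently in the same way. The resulting *filling* is a multitype Galton–Watson tree decorated by collars.

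Decorate all faces of $M$ independently. Write $\mathbf M$ for $M$ with its decorations, and $\widehat M$ for the primal map after all substitutions. It contains $M$ as a subgraph, and its faces are the cores.

A *$k$-hub* is a face of $\widehat M$ of half-degree at least $k$. A *$k$-carrier* is a face of $M$ containing a $k$-hub. Distances always refer to $M^\dagger$, with each hub located at its carrier.

For a small absolute $c_*>0$ depending only on $(q_j)$, call a collar with $P_\tau=p$ *nice* if $\tau\ge c_*p^\gamma/K$ and $P_t\in[p/2,2p]$ for all $t\le\tau$. A face is nice if its collar is nice.

**Lemma 3.** *For large $K$,*
$$p^{-\alpha-1}\lesssim\mathcal W(\text{nice},\,P_\tau=p)\le U(p)\lesssim Kp^{-\alpha-1}. \tag{4}$$
*All fillings are almost surely finite. If $y_k(p)$ is the expected number of $k$-hubs in a face of half-degree $p$, then*
$$\sum_pp^{-\alpha-1-\delta}y_k(p)\lesssim k^{-\alpha-\delta}. \tag{5}$$

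*Proof.* Start the killed chain from the measure $Kp^{-\alpha-1-\gamma}$. By Lemma 2, the mass that reaches $[L,\infty)$ alive is $\lesssim KL^{-\alpha-\gamma}$. With Lemma 1(c), this gives the upper bound in (4). With the killing rate, it gives
$$\mathcal W\big(P^*_\tau\in[L,2L)\big)\lesssim L^{-\alpha}. \tag{6}$$

For the lower bound, restrict to $\tau\in[c_*p^\gamma/K,2c_*p^\gamma/K]$ and to paths in $[p/2,2p]$. On these, $\omega_\tau\gtrsim1$. The density of a path from $p_0$ to $p$ is $p_0h(p)/(p\,h(p_0))\asymp1$ times the density of its reversal under the reversed chain. Sum over $p_0$ and use Lemma 1(b).

Let $m(p,j)$ be the mean number of children of half-degree $j$ of a face of half-degree $p$. By (4),
$$\sum_pp^{-\alpha-1-\delta}m(p,j)\lesssim\mathcal W\big[P_\tau^{-\delta}\,\#\{\text{children of half-degree }j\}\big].$$
Count each child when it enters the hull, and use (3) to integrate over the later time $\tau$. Discoveries before $\zeta$ have $j\le AP^*$. So by Lemma 1(e), the right side is
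$$\lesssim K^{-1}j^{-\alpha-1}\,\mathcal W\big[(P_\tau^*)^{\alpha-\delta}\min(1,P_\tau^*/j)\big]\lesssim K^{-1}j^{-\alpha-1-\delta},$$
where the last step sums (6) over dyadic $L$.

For large $K$, each generation therefore at least halves the summable vector $(p^{-\alpha-1-\delta})$. This proves finiteness. It also bounds the left side of (5) by a constant times $\mathcal W[P_\tau^{-\delta};P_0\ge k]$, which is $\lesssim k^{-\alpha-\delta}$ by (3). ∎

From now on, constants may depend on $K$. In particular, faces are nice with probability bounded below.

### Growing a face

For a face $g$ and $s>0$, obtain $T_{g,s}\mathbf M$ by contracting $\bar B(g,s)$ to one face, still called $g$, and appending this hull to the collar of $g$. The absorbed faces become children and keep their decorations. The thickness $\tau_g$ increases by $s$. **This operation does not change $\widehat M$.**

Let $p,p'$ be the half-degrees of $g$ before and after growth, and let $\omega,\omega'$ be the weights of the two collars. Set
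$$Q(g,s)=\frac{\omega'\,\pi(p')/U(p')}{\omega\,\pi(p)/U(p)}.$$
Let $\omega^g_s$ be the weight of a fresh exploration of $M$ from $g$. Then $\omega^g_s\le\omega'/\omega\le1$. By (4),
$$Q(g,s)\gtrsim\omega_s^g\quad\text{if }p'\ge p_*,\qquad\qquad Q(g,s)\lesssim1\quad\text{if }p\ge p_*. \tag{7}$$

For $s<\tau_g$, let $\chi(g,s)$ be the indicator that $\pi(P_{\tau_g-s})>0$ in the collar of $g$. Put $\chi(g,s)=0$ for $s\ge\tau_g$.

**Lemma 4.** *For nonnegative measurable $F$,*
$$\mathbb E\int_0^\infty Q(o,s)F(T_{o,s}\mathbf M,o,s)\,ds=\mathbb E\int_0^\infty\chi(o,s)F(\mathbf M,o,s)\,ds. \tag{8}$$
*For every $J\ge1$, summing over distinct faces $g_1,\dots,g_J$ other than $o$,*
$$\mathbb E\sum_{\mathbf g}\int\prod_iQ(g_i,s_i)\,F(T_{\mathbf g,\mathbf s}\mathbf M,o,\mathbf g,\mathbf s)\,d\mathbf s=\mathbb E\sum_{\mathbf g}\int\prod_i\chi(g_i,s_i)\,F(\mathbf M,o,\mathbf g,\mathbf s)\,d\mathbf s. \tag{9}$$
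*On the left of (9), the growths are performed successively, each $Q$ is evaluated in the current map, and each hull must avoid $o$ and the other $g_i$.*

*Proof.* Consider the measure
$$\sum_pKp^{-\alpha-1-\gamma}\,\omega_\tau\,\frac{\pi(P_\tau)}{U(P_\tau)}\,d\tau\,d\mathbb P_p,$$
with all non-root faces decorated. By (I2), contracting $\bar B(o,\tau)$ and recording it as the collar of the root produces exactly the law of $(\mathbf M,o)$.

In this representation, growth replaces $\tau$ by $\tau+s$, and $Q$ is the ratio of the two densities. Since $\omega_{\tau+s}>0$ implies $\omega_\tau>0$, a change of variables gives (8).

For $J=1$, obtain (9) by exchanging $o$ and $g_1$ by mass transport, applying (8), and exchanging them back. Iteration gives general $J$. ∎

## 4. Geometric estimates

Throughout, $N=R^{1/\gamma}$.

**Lemma 5.** *There is $c_a>0$, depending only on $a$, such that the following hold for $1\le k\le N$ and $\lambda\ge1$.*

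(a) *The probability that $o$ is a $k$-carrier and $B(o,100R)$ contains more than $\lambda(N/k)^\alpha$ $k$-carriers is $\lesssim k^{-\alpha}\lambda^{-c_a}$.*

(b) *The probability that $B(o,100R)$ contains more than $\lambda(N/k)^3$ $k$-hubs is $\lesssim\lambda^{-c_a}$.*

(c) *If $\mathcal Y$ has density $\lesssim N^{-\alpha}/\lambda$, the probability that $o$ is a $k$-carrier and $d(o,\mathcal Y)\le50R$ is $\lesssim k^{-\alpha}\lambda^{-c_a}$.*

Note that every face is a $1$-carrier.

*Proof.* By (5),
$$\sum_{j\le L}j^{-\alpha-1}y_k(j)\lesssim(L/k)^\delta k^{-\alpha},\qquad\sum_jj^{-\alpha-1}\min(1,y_k(j))\lesssim k^{-\alpha}. \tag{10}$$
In particular, $k$-carriers have density $\lesssim k^{-\alpha}$.

Take $L=N\lambda^{1/3}$. The event $|o|>N\lambda^{1/6}$ has probability $\lesssim N^{-\alpha}\lambda^{-\alpha/6}$. Outside it, condition on $|o|$ and the decoration of $o$. By Lemma 1(a), $P^*_{100R}>L$ has probability $\lesssim\lambda^{-\gamma/6}$. On the complement, Lemma 1(e) bounds the expected number of other faces of half-degree $j$ in the hull by a constant times
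$$RL^{3/2}j^{-\alpha-1}=\lambda^{1/2}N^\alpha j^{-\alpha-1}.$$
Now (10) and Markov's inequality give (a).

The same bound shows that a face of half-degree greater than $L$ occurs with probability $\lesssim\lambda^{-\gamma/3}$. The smaller faces contain on average $\lesssim\lambda^{1/2+\delta/3}(N/k)^{\alpha+\delta}$ hubs. This gives (b).

For (c), apply (a) with $\sqrt\lambda$. Each face of $\mathcal Y$ is within $50R$ of at most $\sqrt\lambda(N/k)^\alpha$ carriers satisfying that count bound. Mass transport finishes the proof. ∎

Fix an integer $J\ge1$ and put $\theta=4+2a/\gamma$. For large $R$ and $(\log R)^{10}\le\lambda\le R^{1/(4\theta)}$, set
$$r=R\lambda^{-\theta},\qquad k=(r/\lambda)^{1/\gamma},\qquad t_j=R^{(1+j/J)/4}\quad(0\le j\le J).$$
For a constant $c_1>0$ chosen below, call $(g,t)$ *free* if
$$\int_{4t}^{7t}Q(g,s)\,\frac{ds}s\ge c_1.$$

**Lemma 6.** *Let $A$ be large depending on $a$ and $J$. There is a set $\mathcal Y(R,\lambda)$ of density $\lesssim N^{-\alpha}/\lambda$ such that every face $z$ at distance more than $2R$ from it has these properties.*

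- **(R1)** *At every face in $B(z,R)$, incident edge lengths and incident vertex degrees are at most $(\log R)^2$.*
- **(R2)** *$B(z,r)$ contains a $k$-carrier.*
- **(R3)** *There is a free pair $(g,t)$ with $t\in[r,\lambda r]$, $B(z,2r)\subset B(g,4t)$ and $\operatorname{diam}\bar B(g,7t)\le R/\lambda$.*
- **(R4)** *For each $j<J$, there are $\gtrsim\log R$ powers $t$ of $8$ in $[t_j,t_{j+1}/8]$ for which $(g,t)$ is free for some $g\in B(z,t)$.*

*Proof.* A *scale* is a power of $8$. Let $D(y,t)$ be the largest half-degree in $B(y,t)$. Call a scale $t$ *rich* for $y$ if $D(y,t)\ge(\epsilon t)^{1/\gamma}$, where $\epsilon$ is a small constant. Call it *usable* if also $D(y,8t)\le AD(y,t)$. At a usable scale, a face $g$ attaining $D(y,t)$ satisfies
$$\omega^g_{7t}\ge c_0:=e^{-7K/\epsilon}. \tag{11}$$

Put $N'=(R/\lambda^2)^{1/\gamma}$. Let $\mathcal Y$ consist of the faces $y$ with any of the following defects.

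1. An incident length or degree exceeds $(\log R)^2$, or the exploration from $y$ spends time more than $\lambda$ below $p_*$.
2. $|y|>N\lambda$.
3. $B(y,r)$ has no nice face of half-degree at least $2k$, or $B(y,R/(8\lambda))$ has no face of half-degree at least $N'$.
4. At least half the scales in some $[t_j,t_{j+1}/8]$ are not rich for $y$; or $|y|\ge k$ and at least half the scales in $[r,\lambda r]$ are not rich for $y$.
5. $|y|\le N\lambda$, and at some time $t\le7\lambda r$ with $\omega_t^y\ge c_0$, the exploration from $y$ closes a bubble containing a face of half-degree at least $N'$.

*Density.* Defects 1 and 3 have density smaller than any power of $1/R$, by (I4) and Lemma 1(c),(d). Defect 2 has density $\lesssim(N\lambda)^{-\alpha}$.

For defect 4, apply Lemma 1(d) on the successive intervals $(t/8,t]$. Given $|y|$, the probability that at least half of $\ell$ specified scales are not rich is at most $2^\ell(Ce^{-c/\epsilon})^{\ell/2}$. Here $\ell\asymp\log R$ in the first case. In the second, $\ell\asymp\log\lambda$, and $N/k$ is a fixed power of $\lambda$. A small $\epsilon$ gives the required bound in both cases.

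For defect 5, Lemma 1(e) shows that such faces enter in bubbles at rate $\lesssim P^2(N')^{-a}$. Also $\mathbb E_p(P^*_{\zeta-})^2\lesssim p^2$ by Lemma 2. The density is therefore
$$\lesssim c_0^{-1}\lambda r\,(N')^{-a}\sum_{p\le N\lambda}p^{1-\alpha}\lesssim N^{-\alpha}\lambda^{3-\alpha+2a/\gamma-\theta}\le N^{-\alpha}/\lambda .$$

*Properties.* (R1) and (R2) are immediate. By (7), (11) and the absence of defect 1, every usable scale considered below gives a free pair, if $c_1$ is small.

At most $\log(N\lambda)/\log A$ scales $t\le R/8$ satisfy $D(z,8t)>AD(z,t)$. For large $A$, this is less than a quarter of the scales in each block. This proves (R4).

For (R3), choose $y\in B(z,r)$ with $|y|\ge k$. At most $\log(N\lambda/k)/\log A$ scales in $[r,\lambda r]$ fail the doubling condition for $y$. For large $A$, some scale $t$ in this range is thus usable. Its maximizing face $g$ satisfies $B(z,2r)\subset B(g,4t)$.

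Suppose $\bar B(g,7t)$ has a point farther than $R/(2\lambda)$ from $g$. A geodesic from $g$ to that point stays in the hull. It meets a face $y'$ with $R/(4\lambda)\le d(g,y')\le R/(2\lambda)$. The connected set $B(y',R/(8\lambda))$ avoids $B(g,7t)$, so it also lies in the hull. It contains a face of half-degree at least $N'$, which must have entered in a bubble. Then $g$ has defect 5, a contradiction. ∎

## 5. Macroscopic cycles have small modulus

Let $R=2^n$ and $s_0=R/n^3$. Call a cycle of $M$ *wide* if there are faces $y,y'\in B(o,2R)$ such that all faces of $B(y,s_0)$ are inside it and all faces of $B(y',s_0)$ are outside it.

**Proposition 7.** *For every $b\ge1$, with probability $1-O(n^{-b})$ there are nonnegative weights $\rho$ on the edges of $M$ such that $\sum_e\rho(e)^2\le n^{-b}$ and every wide cycle has $\rho$-length at least $1$.*

The statement does not involve the decoration, so $A$ and $K$ may depend on $b$.

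### Parameters

Let $\lambda_1=n^{\max(10,\,b/c_a)}$, $\lambda_2=\lambda_1^{\theta+1}$ and $r_i=R\lambda_i^{-\theta}$. Set
$$k=(r_2/\lambda_2)^{1/\gamma},\qquad H=\lambda_1(N/k)^3,\qquad V=\lambda_1N^\alpha.$$
In this section, hubs and carriers refer to this $k$.

Both $H$ and $Vk^{-\alpha}$ are powers of $n$ whose exponents depend only on $a$ and $b$. We can thus choose $J\ge4$ so that, for large $n$,
$$H^2(\log n/n)^J\le n^{-b},\qquad VH^3k^{-\alpha}n^{3-J}\le n^{-2b}. \tag{12}$$
Then choose $A$, $K$ and $\epsilon$, in that order.

Write $\mathcal Y_m=\mathcal Y(2^m,2^{m/(4\theta)})$. Let $\mathcal G$ be the event that:

- $d(o,\mathcal Y(R,\lambda_i))>50R$ for $i=1,2$;
- $d(o,\mathcal Y_m)>50\cdot2^m$ for all $m\ge n$;
- $B(o,100R)$ contains at most $V$ faces and at most $H$ hubs.

By Lemma 5, $\mathbb P(\mathcal G^c)\lesssim n^{-b}$. Let $\mathcal H$ be the set of hubs in $B(o,20R)$.

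### Step 1: weights depending only on $\widehat M$

For hubs $u,v,w$, let $\Gamma(u,v,w)$ be the set of cycles of $\widehat M$ with $u,v$ inside and $w$ outside. If it is nonempty, let $\xi$ be the point of least norm in the closed convex hull, in $\ell^2$, of the indicators of their vertex sets.

Call $(u,v,w)$ *light* if $\Gamma$ is empty or $\|\xi\|\ge1$. In these two cases put $\rho_{uvw}=0$ and $\rho_{uvw}=\xi/\|\xi\|^2$, respectively. Minimality gives $\langle\xi,\mathbf 1_\sigma\rangle\ge\|\xi\|^2$ for every $\sigma\in\Gamma$. Hence, for a light triple,
$$\sum_x\rho_{uvw}(x)^2\le1,\qquad\sum_{x\in\sigma}\rho_{uvw}(x)\ge1\quad\text{for }\sigma\in\Gamma(u,v,w). \tag{13}$$
Lightness and these weights are unchanged by growth.

*At least one of $(u,v,w)$ and $(u,w,v)$ is light.* Indeed, two disjoint cycles enclosing $u$ are nested. So every cycle of the first family shares a vertex with every cycle of the second. If both families are nonempty, their minimal points satisfy $\langle\xi,\xi'\rangle\ge1$, and one has norm at least $1$.

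Given a finite set $\mathcal K$ of hubs, call $\mathcal S\subset\mathcal K$ *$u$-rigid* if no triple $(u,v,w)$ with $v\in\mathcal S$ and $w\in\mathcal K\setminus\mathcal S$ is light. By the previous paragraph, $u$-rigid sets are totally ordered by inclusion. **There are at most $|\mathcal K|+1$ of them.**

### Step 2: light triples account for all wide cycles

Let $\mathcal B$ be the event that $\mathcal G$ holds and some wide cycle belongs to no $\Gamma(u,v,w)$ with $(u,v,w)\in\mathcal H^3$ light. We show that
$$\mathbb P(\mathcal B)\lesssim n^{-b}. \tag{14}$$

On $\mathcal B$, take such a cycle $\sigma$, with its faces $y,y'$. Let $\mathcal S$ be the set of hubs of $\mathcal H$ inside $\sigma$. Choose a hub $u$ within $r_2$ of $y$. Then $\mathcal S$ is $u$-rigid in $\mathcal H$.

*Finding places where the two sides are close.* For each face $z\in B(o,10R)$, choose a carrier within $r_2$ of $z$. Colour $z$ red if this carrier is inside $\sigma$. Colour all other faces of $M$ blue. Faces within $s_0/2$ of $y$ are red, and those within $s_0/2$ of $y'$ are blue.

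By the parity fact, a cycle $\sigma'$ of bichromatic edges separates $y$ from $y'$. A geodesic between them crosses $\sigma'$ next to a face $z_0\in B(o,4R)$, at distance at least $s_0/4$ from both.

Some face adjacent to $\sigma'$ is farther than $r_1$ from $z_0$. Otherwise, by (R1), the dual edges surrounding each vertex of $\sigma'$ would lie in $B(z_0,2r_1)$. The hull of that ball would contain $\sigma'$ and its interior, hence $y$ or $y'$. But by (R3), this hull has diameter at most $R/\lambda_1<s_0/4$.

Follow $\sigma'$ from $z_0$ until distance $r_1$. By (R1), consecutive adjacent faces are at distance at most $n^4$. Since $r_1=\lambda_1R/\lambda_2$, we find faces $z_1,\dots,z_{n+1}\in B(o,5R)$, adjacent to $\sigma'$, with mutual distances greater than $3R/\lambda_2$. Each $B(z_i,2r_2)$ contains carriers on both sides of $\sigma$.

Apply (R3) with $\lambda_2$ at each $z_i$, obtaining free pairs $(g_i,\ell_i)$. The hulls $\bar B(g_i,7\ell_i)$ are disjoint, so at least $n$ of them avoid $o$.

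*Counting modifications.* Choose any $J$ of these $n$ faces, and grow each chosen $g_i$ by some $s_i\in[4\ell_i,7\ell_i]$. By disjointness, these growths do not affect each other's factors $Q$.

In the new map, let $\mathcal K$ be the set of hubs within $10R$ of $o$. Distances decrease by at most $JR/\lambda_2$, so $u\in\mathcal K\subset\mathcal H$. The set $\mathcal S\cap\mathcal K$ is $u$-rigid in $\mathcal K$. Thus the new map and the $J$ grown faces have the following property:

> $|\mathcal K|\le H$, and for some $u\in\mathcal K$ and some $u$-rigid $\mathcal S'\subset\mathcal K$, these $J$ faces are exactly the faces containing hubs of both $\mathcal S'$ and $\mathcal K\setminus\mathcal S'$.

In any rooted decorated map, at most $J!\,H(H+1)$ ordered $J$-tuples have this property. Apply (9) with $F$ equal to its indicator times $\prod_is_i^{-1}\mathbf 1\{r_2\le s_i\le R\}$. Since the pairs are free,
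$$n^J\,\mathbb P(\mathcal B)\lesssim H^2\big(\log(R/r_2)\big)^J\lesssim H^2(\log n)^J.$$
With (12), this proves (14).

### Step 3: little of the weight lies on $M$

Let $x$ be a vertex of $\widehat M$. If $x$ is a vertex of $M$, its *depth* is $0$. Otherwise $x$ lies in the interior of a face $g$ of $M$. Its depth is then $\tau_g$ minus the time at which $x$, or the child containing $x$, enters the hull in the collar of $g$.

Let $d(u,x)$ be the least distance from $u$ to a face whose closure contains $x$.

Fix $m\ge n+10$ and put $t_j=2^{m(1+j/J)/4}$. Call $(u,v,w,x)$ *$(m,j)$-admissible* if:

1. $(u,v,w)$ is a light triple with $d(u,v),d(u,w)\le40R$;
2. at most $H$ hubs lie within $(50-j/J)R$ of $u$;
3. $d(u,x)\le2^m$, and if $m>n+10$, also $d(u,x)\ge(\frac12-\frac j{4J})2^m$;
4. $x$ has depth at most $t_j$.

Let $Z_j$ be the expected sum of $\rho_{uvw}(x)^2$ over $(m,j)$-admissible tuples with $u$ in the face $o$. At most $H^3$ triples contribute. By (10) and (13),
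$$Z_J\lesssim H^3k^{-\alpha}.$$
We claim that, for $j<J$,
$$Z_j\lesssim m^{-1}Z_{j+1}+H^3k^{-\alpha}2^{-cm}. \tag{15}$$

By Lemma 5(c), the last term bounds the contribution of the event $d(o,\mathcal Y_m)\le50\cdot2^m$. Let $Z_j'$ be the remaining contribution. Consider a tuple counted in $Z_j'$, and let $z$ be a face realizing $d(u,x)$.

By (R4), there are $\gtrsim m$ scales $t\in[t_j,t_{j+1}/8]$ with a free pair $(g,t)$ such that $g\in B(z,t)$. Grow such a $g$ by $s\in[4t,7t]$. We check that the tuple becomes $(m,j+1)$-admissible.

*Conditions 1–3.* Distances do not increase. The contracted hull contains $z$ and lies in $\bar B(z,8t)$, where $8t\le2^{m/2}$. By (R3), whose radius $r$ here is $2^{3m/4}$, its diameter is at most
$$\Delta=2^{m(1-1/(4\theta))}.$$
If $m=n+10$, then $\Delta\le R/J$, which gives condition 2. If $m>n+10$, the hull is farther than $50R$ from $u$, which again gives condition 2. Condition 3 follows from $\Delta\le2^m/(4J)$.

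*Condition 4.* If $x$ was already in the interior of $g$, its depth increases by $s$. Otherwise (R1) shows that $x$ is absorbed by growth time $t+m^4\le2t$. In either case, $x$ ends in the interior of $g$ with depth in $[2t,8t]$. This gives condition 4, and also
$$\tfrac12\operatorname{depth}(x)\le s\le4\operatorname{depth}(x). \tag{16}$$

Now let $F(\mathbf M,g,s)$ be $s^{-1}\sum\rho_{uvw}(x)^2$, summed over $(m,j+1)$-admissible tuples for which $x$ is in the interior of $g$ and (16) holds. Apply (8), and on each side use mass transport between $g$ and the carrier of $u$.

The right side is at most $(\log8)Z_{j+1}$, by (16). The left side is $\gtrsim mZ_j'$, because growth preserves $\rho_{uvw}$ and the intervals $[4t,7t]$ are disjoint. This proves (15). Iterating,
$$Z_0\lesssim H^3k^{-\alpha}m^{-J}. \tag{17}$$

### Conclusion of the proof

For vertices $x$ of $M$, define
$$\rho(x)^2=\sum_{(u,v,w)\in\mathcal H^3\text{ light}}\rho_{uvw}(x)^2.$$
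On $\mathcal G$, each tuple in this sum is $(m,0)$-admissible for some $m\ge n+10$, and then $\deg x\le m^2$. Moreover, any face is within $20R$ of at most $V$ roots satisfying $\mathcal G$. Mass transport, (17) and (12) give
$$\mathbb E\Big[\sum_x\deg(x)\rho(x)^2;\ \mathcal G\Big]\lesssim VH^3k^{-\alpha}\sum_{m\ge n}m^{2-J}\lesssim n^{-2b}.$$

Give each edge the larger of the weights of its endpoints. By Markov's inequality, $\sum_e\rho(e)^2\le n^{-b}$ with probability $1-O(n^{-b})$. On $\mathcal G\setminus\mathcal B$, every wide cycle has length at least $1$, by (13). This proves Proposition 7. ∎

## 6. Proof of the theorem

We first pass from balls to single faces. Fix $b>2$, and keep $R=2^n$ and $s_0=R/n^3$. Let $p_n=(R/(2n^2))^{1/\gamma}$. Call a face $g\ne o$ *$n$-large* if $d(o,g)\le R$ and $|g|\ge p_n$.

Call a pair of distinct faces *bad* if there are no nonnegative edge weights with $\sum\rho^2\le n^{-b}$ that give length at least $1$ to every cycle separating them. We claim that
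$$\mathbb P(\text{there is a bad pair of }n\text{-large faces})\lesssim n^{-b}. \tag{18}$$

Given the undecorated map, any two faces are both nice with probability bounded below. It therefore suffices to treat nice pairs. By Lemma 5(b), there is $b_0$ such that $B(o,100R)$ contains at most $n^{b_0}$ hubs of half-degree at least $p_n/2$, except with probability $O(n^{-b})$.

Apply (9) with two faces. Take $F$ to be $s_0^{-2}\mathbf 1\{s_1,s_2\in[s_0,2s_0]\}$ times the indicator that this hub bound holds and $(g_1,g_2)$ is a bad pair of nice $n$-large faces.

For large $n$, their collars have thickness greater than $2s_0$, and their perimeters stay at least $p_n/2\ge p_*$. Thus $\chi=1$. The right side of (9) is at least the probability that the hub bound holds and such a pair exists.

Consider a nonzero term on the left side. By (7), both factors $Q$ are bounded. Before growth, $g_1$ and $g_2$ lie within $R+6s_0\le2R$ of $o$. Their cores have half-degree at least $p_n/2$. Since growth only decreases distances, at most $n^{2b_0}$ pairs can contribute for a given initial map.

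Every cycle separating the two faces after growth was a wide cycle before growth. So the initial map violates the conclusion of Proposition 7 with exponent $b+2b_0$. The left side is therefore $\lesssim n^{2b_0}n^{-b-2b_0}$, which proves (18).

By Lemma 1(d) and Borel–Cantelli, for all large $n$ there is a face $g_n\in B(o,2^n)$ with $|g_n|\ge(2^n/n^2)^{1/\gamma}$. Choose these faces arbitrarily. Both $g_n$ and $g_{n+1}$ are $(n+1)$-large. By (18) and Borel–Cantelli, for all large $n$ there are weights $\rho_n$ with $\sum\rho_n^2\le n^{-b}$ that give length at least $1$ to every cycle separating them.

Let $f$ be a finitely supported function on the faces, and let $\mathcal E(f)=\sum_e|\nabla f(e)|^2$ be its energy on $M^\dagger$. Apply the parity fact to each level set of $f$ between $f(g_n)$ and $f(g_{n+1})$, and integrate over the level. This gives
$$|f(g_n)-f(g_{n+1})|\le\sum_e\rho_n(e)|\nabla f(e)|\le n^{-b/2}\mathcal E(f)^{1/2}.$$

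Since $|g_n|\to\infty$, we have $f(g_n)=0$ eventually. Summing, and using Dirichlet's principle,
$$R_{\rm eff}(g_n,\infty)=\sup_f\frac{f(g_n)^2}{\mathcal E(f)}\lesssim n^{2-b}.$$
As $b$ was arbitrary, this proves the quantitative statement. In particular the resistance to infinity is finite, so $M^\dagger$ is transient. ∎
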